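\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\VDW}{V_{\rm DW}}
\newcommand{\hDW}{h_{\rm DW}}
\newcommand{\cEDW}{\cE_{\rm DW}}

\begin{document}

\title[Exact tunneling asymptotics for the Hartree functional]{Exact tunneling asymptotics for the Hartree functional in a double well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hartree ground state of repulsive bosons in a trap made of two wells $|x|^s$ at distance $L\to\infty$. Olgiati and Rougerie determined the first spectral gap of the mean-field Hamiltonian up to factors $T^{\pm\eps}$, where $T$ is the tunneling parameter. We find its asymptotic equivalent, constant included, and do the same for the $L^1$, $L^2$ and $L^\infty$ distances between the two lowest modes. The results hold in every dimension, for every $s>0$, and for interactions ranging from contact to Coulomb. We also evaluate the splitting of excited levels.
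\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the size of the tunnel effect for the Hartree energy
\begin{equation}
\cEDW[u]=\int_{\R^d}\left(|\nabla u|^2+\VDW|u|^2\right)+\frac\lambda2 D(|u|^2,|u|^2),\qquad D(f,g)=\int_{\R^d}f\,(w*g),
\end{equation}
with $\lambda\ge0$ and $w$ a repulsive interaction. The trap is
\begin{equation}
\VDW=\min\{V_\ell,V_r\},\qquad V_\ell(x)=|x+\bx|^s,\qquad V_r(x)=|x-\bx|^s,
\end{equation}
where $\bx=a\be$, $\be=(1,0,\dots,0)$, and the distance $L=2a$ between the wells tends to infinity. Let $u_+>0$ be the minimizer at unit mass. It is the ground state of
\begin{equation}
\hDW=-\Delta+\VDW+W_L,\qquad W_L=\lambda\,w*u_+^2 .
\end{equation}
We write $\mu_+<\mu_-\le\mu_{\rm ex}$ for the three lowest eigenvalues of $\hDW$, and $u_-$ for a real normalized eigenfunction associated with $\mu_-$. The gap $\mu_--\mu_+$ sets the hopping amplitude of the Bose--Hubbard model derived from the many-boson problem in \cite{ORS}; see also \cite{RouSpe}.

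The reference result is due to Olgiati and Rougerie \cite[Theorem 2.1]{OR}. Set
\begin{equation}
A(t)=\frac{t^{1+s/2}}{1+s/2},\qquad T=e^{-2A(a)}.
\end{equation}
For $d\le3$, $s\ge2$, and $w$ bounded with compact support, they prove that for every $\eps>0$
\begin{equation}\label{eq:OR}
c_\eps T^{1+\eps}\le\mu_--\mu_+\le C_\eps T^{1-\eps},
\end{equation}
and that $\mu_{\rm ex}-\mu_-$ stays away from zero. They also bound $u_+^2-u_-^2$ by $C_\eps T^{1-\eps}$ in $L^1$, and $|u_+|-|u_-|$ by $C_\eps T^{1/2-\eps}$ in $L^2$ and $L^\infty$. They expect the corrections to $T$ in \eqref{eq:OR} to be at most logarithmic, and suggest contact interactions as a possible extension. Our purpose is
\begin{itemize}
\item to replace each of these bounds by an asymptotic equivalent;
\item to remove the restrictions on $d$ and $s$, and to allow singular and long-range interactions;
\item to quantify the splitting of the excited levels, for which \cite{OR} gives no rate.
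\end{itemize}

For linear operators, the relation between the splitting and a hopping integral is classical \cite{Harrell,HS,Simon}. When $\lambda=0$ our problem rescales to a semi-classical one. Prefactors for degenerate wells were studied in that setting by Martinez and Rouleux \cite{MR}, and for one-dimensional V-shaped wells by Guedes Bonthonneau, Morin and Raymond \cite{GMR}. Fefferman, Shapiro and Weinstein \cite{FSW} bound from below the splitting of simple excited levels of distant, compactly supported wells. Less is known for non-linear models. Besides \cite{OR}, the closest work is that of Cazalis \cite{Cazalis} on the diatomic Hartree model, where the upper and lower bounds on the gap differ by a factor $L^d$.

We borrow from \cite{OR} the idea of freezing the mean-field potential in a one-well operator, and the use of convexity to control $u_+$. Two further points have to be settled to reach an equivalent.
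\begin{itemize}
\item The frozen potential depends on $L$, is not radial, and has no WKB expansion. We show that the eigenfunctions nevertheless have a far-field amplitude, and that it is stable as $L\to\infty$. The tool is the maximum principle, which has long been used for such decay questions (see e.g.\ \cite{HHS} and \cite[Section 4.2]{OR}).
\item No exponential or polynomial loss is affordable in the reduction to two modes. We use quasi-modes without cut-off and measure their defect in the dual of the energy norm. Its square is then smaller than the gap by a factor $L^{-s-2}$.
\end{itemize}

\section{Main results}

\begin{assumption}[\textbf{The model}]\label{as}\mbox{}\\
Let $d\ge1$, $s>0$ and $\lambda\ge0$. The interaction $w$ is an even, non-negative Radon measure of positive type, i.e.\ $D(f,f)\ge0$ for real $f\in C_c(\R^d)$. The function $\eta(t)=\sup_{|x|\ge t}w(B(x,1))$ satisfies
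\begin{equation}\label{eq:eta}
\eta(0)<\infty,\qquad\lim_{t\to\infty}\eta(t)=0,\qquad\int_1^\infty\eta(t)\,t^{-s/2}\,dt<\infty.
\end{equation}
\end{assumption}

This covers the interactions of \cite{OR}, the Dirac mass (Gross--Pitaevskii functional), and $|x|^{-\alpha}$ for $\max\{0,1-s/2\}<\alpha<d$. In particular the three-dimensional Coulomb potential is allowed for every $s>0$.

Each well carries half of the mass, so the limit problem is
\begin{equation}
\cE_0[f]=\int_{\R^d}\left(|\nabla f|^2+|y|^s|f|^2\right)+\frac\lambda4D(|f|^2,|f|^2),\qquad\|f\|_{L^2}=1.
\end{equation}
Let $\varphi>0$ be its minimizer, and
\[
h_0=-\Delta+|y|^s+W,\qquad W=\frac\lambda2\,w*\varphi^2.
\]
We denote by $\mu=\nu_1<\nu_2\le\dots$ the eigenvalues of $h_0$ and by $\varphi=\varphi_1,\varphi_2,\dots$ real orthonormal eigenfunctions. For $\nu>0$ put
\begin{equation}
S_\nu(t)=\int_0^t\sqrt{(r^s-\nu)_+}\,dr,\qquad G_\nu(t)=\max\{1,t\}^{-\frac{d-1}2-\frac s4}\,e^{-S_\nu(t)}.
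\end{equation}
We shall see in Section \ref{sec:decay} that the amplitudes
\begin{equation}
c_j=\lim_{t\to\infty}\frac{\varphi_j(t\be)}{G_{\nu_j}(t)}
\end{equation}
exist and that $c:=c_1>0$. They do not depend on $L$. The correct tunneling parameter at energy $\nu$ is
\begin{equation}\label{eq:tau}
\boxed{\tau_\nu=4\left(\frac\pi N\right)^{\frac{d-1}2}e^{-2S_\nu(a)},\qquad N=a^{1+s/2}.}
\end{equation}
Below, $\sim$ means that the ratio of the two sides tends to $1$ as $L\to\infty$.

\begin{theorem}[\textbf{Exact asymptotics in the double well}]\label{thm:main}\mbox{}\\
Under Assumption \ref{as}, the following holds.
\begin{itemize}
\item[$(i)$] \textbf{First spectral gap.}
\begin{equation}\label{eq:gap}
\delta:=\mu_--\mu_+\sim c^2\,\tau_\mu .
\end{equation}
\item[$(ii)$] \textbf{Second spectral gap.} $\mu_{\rm ex}-\mu_-\to\nu_2-\nu_1>0$.
\item[$(iii)$] \textbf{Lower eigenvectors.}
\begin{align}
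\left\|u_+^2-u_-^2\right\|_{L^1}&\sim\delta\times\begin{cases}K&\text{if }s>2,\\ 2\log a&\text{if }s=2,\\ \frac4{2-s}\,a^{1-s/2}&\text{if }s<2,\end{cases}\label{eq:L1}\\
\big\||u_+|-|u_-|\big\|_{L^2}&\sim\sqrt{\delta/(2a^s)},\label{eq:L2}\\
\big\||u_+|-|u_-|\big\|_{L^\infty}&\sim\sqrt2\,c\,G_\mu(a).\label{eq:Linf}
\end{align}
The constant $K\in(0,\infty)$ is given in terms of $h_0$ by \eqref{eq:K}.
\end{itemize}
\end{theorem}

Some remarks on this statement:
\begin{enumerate}
\item Expanding $S_\mu$ gives, with constants $C>0$,
\[
\mu_--\mu_+\sim\begin{cases}C\,L^{-(d-1)(s+2)/4}\,T&\text{if }s>2,\\ C\,L^{\mu-d+1}\,T&\text{if }s=2.\end{cases}
\]
Since $|\log T|$ is a multiple of $L^{1+s/2}$, this confirms the expectation of \cite{OR} and identifies the logarithm. In harmonic wells its exponent depends on the interaction, through $\mu$.
\item For $s<2$ the bounds \eqref{eq:OR} remain true, but the correction is no longer logarithmic: $\log(\delta/T)\sim\frac{2\mu}{2-s}a^{1-s/2}$.
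\item An equivalent form of \eqref{eq:gap} is $\delta\sim4a^{s/2}(\pi a^{1-s/2})^{(d-1)/2}\varphi(\bx)^2$. For $\lambda=0$ and $s=2$ this is $4\pi^{-1/2}ae^{-a^2}$, the familiar splitting of the double oscillator.
\item The theorem does not require $w$ to be invariant under $x_1\mapsto-x_1$. The symmetry $x\mapsto-x$ is enough.
\end{enumerate}

For the excited levels we do assume that $w$ is invariant under $x_1\mapsto-x_1$, and write $x=(x_1,x')$. Let $\mu_1^\pm\le\mu_2^\pm\le\dots$ be the eigenvalues of $\hDW$ on functions that are even ($+$) or odd ($-$) in $x_1$.

\begin{theorem}[\textbf{Splitting of the higher levels}]\label{thm:higher}\mbox{}\\
In this setting, let $\nu$ be an eigenvalue of $h_0$ and $J=\{j:\nu_j=\nu\}$.
\begin{itemize}
\item[$(i)$] \textbf{Total splitting.} For $j\in J$ we have $\mu_j^\pm\to\nu$ and $\mu_j^+\le\mu_j^-$. Moreover
\begin{equation}\label{eq:trace}
\sum_{j\in J}(\mu_j^--\mu_j^+)=\Big(\sum_{j\in J}c_j^2+o(1)\Big)\tau_\nu.
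\end{equation}
\item[$(ii)$] \textbf{Each pair.} If $w$ is radial, then $\sum_{j\in J}c_j^2>0$. For all $j\in J$, all $\eps>0$ and $L$ large enough,
\[
T^{1+\eps}\le\mu_j^--\mu_j^+\le C\tau_\nu.
\]
\item[$(iii)$] \textbf{Angular sectors.} Let $w$ be radial, $d\ge2$, and let $P\neq0$ be a homogeneous harmonic polynomial of degree $k$ in $x'$. Restrict $h_0$ and $\hDW$ to functions of the form $P(x')F(x_1,|x'|)$, and define $\nu$, $J$, $\mu_j^\pm$ from the restricted operators. Then, for some $C>0$,
\[
\sum_{j\in J}(\mu_j^--\mu_j^+)\sim C\,N^{-k}\tau_\nu.
\]
\end{itemize}
\end{theorem}

For radial $w$ this is an equivalent for every pair that is simple in its sector (for every pair if $d=1$). We do not separate pairs that remain degenerate within a sector, and we do not prove the lower bound in $(ii)$ for non-radial $w$.

The proofs are arranged as follows:
\begin{itemize}
\item Section \ref{sec:prelim}: far-field behavior of eigenfunctions, and convergence of the mean-field potential.
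\item Section \ref{sec:gaps}: Items $(i)$ and $(ii)$ of Theorem \ref{thm:main}.
\item Section \ref{sec:refined}: Item $(iii)$.
\item Appendix \ref{app:A}: the Laplace integrals used in these two sections.
\item Appendix \ref{app:B}: Theorem \ref{thm:higher}.
\end{itemize}

\section{Preliminary estimates}\label{sec:prelim}

Constants $C$ never depend on $L$. We let $\sigma$ be the inversion $x\mapsto-x$, except in Appendix \ref{app:B} where it is the reflection in $x_1$. For a function $f$ of the one-well variable $y=x+\bx$ we write $f_\ell(x)=f(x+\bx)$ and $f_r=f_\ell\circ\sigma$. Finally
\[
\varrho(x)=\min_\pm|x\pm\bx|,\qquad\zeta(t)=\eta(t/2)+e^{-t/2},\qquad\Theta(t)=1+\int_1^{\max\{1,t\}}r^{-s/2}\,dr.
\]
The function $\zeta$ is non-increasing and satisfies \eqref{eq:eta}. Dominated convergence gives
\begin{equation}\label{eq:zetaTheta}
\zeta(a)\Theta(a)\to0.
\end{equation}
Splitting the integral below at $|z|=|y|/2$, we also get
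\begin{equation}\label{eq:conv}
(w*e^{-2|\cdot|})(y)\le C\int e^{-2|y-z|}\,w(B(z,1))\,dz\le C\zeta(|y|).
\end{equation}

\subsection{Uniform bounds}

\begin{lemma}[\textbf{Exponential bounds}]\label{lem:exp}\mbox{}\\
Fix $q,E>0$. Let $z\in H^1(\R^d)$ be a real solution of $(-\Delta+\varrho^s+U-\nu)z=f$, with $U\ge0$, $Uz\in L^1_{\rm loc}$ and $\nu\le E$. If $\|z\|_{L^2}\le B$ and $|f|\le Be^{-q\varrho}$, then $|z|\le CBe^{-q\varrho}$, with $C=C(d,s,q,E)$. The same holds with $|x|$ in place of $\varrho$.
\end{lemma}

\begin{proof}
Kato's inequality gives $(-\Delta+\varrho^s-E)|z|\le Be^{-q\varrho}$. The local bound for subsolutions \cite[Theorem 8.17]{GT} then gives $|z|\le CB$. The function $F=e^{-q|x+\bx|}+e^{-q|x-\bx|}$ satisfies $\Delta F\le q^2F$. Hence $(-\Delta+\varrho^s-E)F\ge e^{-q\varrho}$ where $\varrho^s\ge E+q^2+1$, and the maximum principle on this set concludes. For one well take $\bx=0$.
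\end{proof}

If $U$ and $\nu$ are uniformly bounded, interior elliptic estimates add local $C^1$ bounds. Families of such solutions, centered at a well, are therefore precompact for locally uniform convergence.

\begin{lemma}[\textbf{The minimizers}]\label{lem:min}\mbox{}\\
The functionals $\cEDW$ and $\cE_0$ have minimizers $u_+,\varphi>0$, unique up to a phase. They are the ground states of $\hDW$ and $h_0$, with $u_+\le Ce^{-\varrho}$ and $\varphi\le Ce^{-|y|}$. Moreover
\begin{equation}\label{eq:P1}
0\le W_L\le C\zeta(\varrho),\qquad W_L\circ\sigma=W_L,\qquad0\le W\le C\zeta(|y|).
\end{equation}
\end{lemma}

\begin{proof}
Minimizers exist because the form domain embeds compactly in $L^2$ and the interaction is lower semi-continuous by Fatou's lemma. The modulus of a minimizer is a minimizer. It solves the Euler--Lagrange equation, with a multiplier at most twice the minimal energy, hence bounded. Lemma \ref{lem:exp} gives the decay, and \eqref{eq:conv} gives the bounds in \eqref{eq:P1}. Being a non-negative eigenfunction, this modulus is the positive, non-degenerate ground state of its mean-field operator \cite[Section XIII.12]{RS}.

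For normalized $f$ in the form domain, continuous and with $|f|\le Ce^{-|y|}$, expanding $D$ gives
\begin{equation}\label{eq:stab}
\cE_0[f]-\cE_0[\varphi]=\langle f,(h_0-\mu)f\rangle+\frac\lambda4D(|f|^2-\varphi^2,|f|^2-\varphi^2)\ge(\nu_2-\nu_1)\left(1-|\langle f,\varphi\rangle|^2\right).
\end{equation}
This and its analogue for $\cEDW$ prove uniqueness. The minimizers thus inherit all the symmetries of the functionals.
\end{proof}

\subsection{Decay estimates}\label{sec:decay}

We call a non-increasing function $m$ on $[1,\infty)$ \emph{admissible} if
\[
m(t)\ge\frac1t,\qquad I(R):=\int_R^\infty m(t)\,t^{-s/2}\,dt<\infty.
\]
When $s>2$, constants larger than $1$ are admissible.

\begin{lemma}[\textbf{Comparison}]\label{lem:comp}\mbox{}\\
Let $m$ be admissible and let $\nu$ vary in a compact subset of $(0,\infty)$. Consider $\cL=-\Delta+|y|^s+U-\nu$ with $|U(y)|\le m(|y|)$ for $|y|\ge1$, and set
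\[
G=G_\nu(|y|),\qquad Z_R=G\int_R^{|y|}t^{-s/2}\,dt.
\]
There are $C_0,R_0$, independent of $U$ and $\nu$, such that for $R\ge R_0$ the following holds on $\{|y|>R\}$.
\begin{itemize}
\item[$(a)$] $|\cL G|\le C_0mG$. If $Y$ is a smooth function of $y/|y|$, then $G^{-1}\cL(YZ_R)-2Y\to0$ as $R\to\infty$, uniformly in $y$, $U$ and $\nu$.
\item[$(b)$] Let $z\in H^1(\{|y|>R\})$ be continuous up to the boundary, and $\alpha,\beta,\gamma\ge0$. If $\cL z\le(\beta m+\gamma)G$, and $z\le\alpha G$ on $|y|=R$, then
\[
z\le(2\alpha+\beta I(R))\,G+\gamma Z_R .
\]
\item[$(c)$] If such a $z$ solves $\cL z=0$ and is positive on $|y|=R$, then $\inf z/G>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t=|y|$ be large and $p=\sqrt{t^s-\nu}$. Direct differentiation gives
\[
(-\Delta+t^s-\nu)G=\Big(\frac{s\nu}{2tp}+O(t^{-2})\Big)G.
\]
Hence, for a radial function $F$,
\begin{equation}\label{eq:conj}
\cL(GF)=G\Big(-F''+\Big(2p+\frac s{2t}\Big)F'+m_0F\Big),\qquad|m_0|\le C_0m.
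\end{equation}
By monotonicity $t^{-2}\int_R^tr^{-s/2}dr\le m(t)\int_R^tr^{-s/2}dr\le I(R)$. Thus $(a)$ follows from \eqref{eq:conj}, the angular Laplacian contributing $O(t^{-2})Z_R$.

Next let $Z'=G\int_R^tm(r)r^{-s/2}dr$. The last factor is concave, so \eqref{eq:conj} gives $\cL Z'\ge(2pt^{-s/2}-C_0I(R))\,mG$ in the weak sense. Take $R_0$ so large that $C_0I(R_0)\le1/2$, $\cL Z'\ge mG$, $\cL Z_R\ge G$, and the potential in $\cL$ is at least $1$ for $t\ge R_0$. The maximum principle gives $z\le\alpha G+(\alpha C_0+\beta)Z'+\gamma Z_R$, which implies $(b)$.

For $(c)$, let $\alpha=\min_{|y|=R}z/G$. Applying $(b)$ to $\alpha G-z$ gives $\alpha G-z\le\alpha C_0I(R)G\le\alpha G/2$.
\end{proof}

\begin{proposition}[\textbf{Stability of the far field}]\label{prop:far}\mbox{}\\
Let $m$ be admissible and $E_n\to\nu>0$. Let $z_n\in H^1(\R^d)$ be continuous and solve
\[
(-\Delta+|y|^s+U_n-E_n)z_n=f_n,\qquad|U_n|\le m,\quad|f_n|\le mG_{E_n}\qquad\text{for }|y|>1.
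\]
Assume $z_n\to z$ locally uniformly. Then $|z_n|\le CG_{E_n}$, and there is a continuous function $c_z$ on the unit sphere such that
\begin{equation}\label{eq:far}
\lim_{R\to\infty}\ \limsup_{n\to\infty}\ \sup_{|y|\ge R}\left|\frac{z_n(y)}{G_{E_n}(|y|)}-c_z\Big(\frac y{|y|}\Big)\right|=0.
\end{equation}
In particular $z(t\omega)/G_\nu(t)\to c_z(\omega)$ as $t\to\infty$, uniformly in $\omega$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:comp}$(b)$ with $R=R_0$, applied to $\pm z_n$, gives the upper bound. Therefore $|\cL_nz_n|\le C_1mG_{E_n}$, where $\cL_n=-\Delta+|y|^s-E_n$ is now rotation invariant. For $O\in O(d)$ we apply the lemma to $\pm(z_n\circ O-z_n)$ and let $n\to\infty$:
\[
\sup_{|y|\ge R}\frac{|z\circ O-z|}{G_\nu}\le2\sup_{|y|=R}\frac{|z\circ O-z|}{G_\nu}+2C_1I(R).
\]
The last term is small for $R$ large, and $z$ is uniformly continuous on balls. So the bounded family $z(t\,\cdot)/G_\nu(t)$, $t\ge R_0$, is equicontinuous on the sphere. It converges uniformly to some $c_z$ along a sequence $t=R_i\to\infty$.

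Given $\eps>0$, pick $Y$ smooth with $|Y-c_z|\le\eps$. Then $|\cL_n(z_n-YG_{E_n})|\le C_YmG_{E_n}$. For $i$ large, and then $n$ large, we have $|z_n-YG_{E_n}|\le2\eps G_{E_n}$ on $|y|=R_i$. The lemma gives
\[
|z_n-YG_{E_n}|\le(4\eps+C_YI(R_i))\,G_{E_n}\qquad\text{for }|y|\ge R_i,
\]
which proves \eqref{eq:far}. The last claim follows by letting $n\to\infty$ at fixed $y$.
\end{proof}

A constant sequence shows that $\varphi_j$ has a far field, with $c_j=c_{\varphi_j}(\be)$. Lemma \ref{lem:comp}$(c)$ gives $c>0$.

\subsection{First approximations}

When $s\le2$, a small shift of the energy changes $G_\nu(a)$ appreciably. We therefore need a rate for the convergence of the mean-field potential. It must be linear in $\zeta(a)$ to cover all of Assumption \ref{as}.

\begin{proposition}[\textbf{Convergence of the mean-field potential}]\label{prop:W}\mbox{}\\
For some $q>0$,
\begin{equation}\label{eq:P2}
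\Theta(a)\int_{\R^d}|W_L(y-\bx)-W(y)|\,e^{-q|y|}\,dy\to0.
\end{equation}
\end{proposition}

\begin{proof}
Here $\sigma$ is the inversion. Take $\vartheta\ge0$ smooth, with $\vartheta(t)^2+\vartheta(-t)^2=1$ and $\vartheta=0$ on $[1,\infty)$. Define $f$ by $f_\ell=\sqrt2\,\vartheta(x_1)u_+$. Then $\|f\|_{L^2}=1$, $0\le f\le Ce^{-|y|}$ and $u_+^2=(f_\ell^2+f_r^2)/2$. The errors in the IMS formula, and those made in replacing $\VDW$ by $V_\ell$ or $V_r$, are supported in $\{|x_1|\le1\}$. Hence
\[
\cEDW[u_+]\ge\cE_0[f]+\frac\lambda4D(f_\ell^2,f_r^2)-Ce^{-a}.
\]
The trial state $\sqrt{(\varphi_\ell^2+\varphi_r^2)/2}$ and the convexity inequality for gradients \cite[Theorem 7.8]{LL} give
\[
\cEDW[u_+]\le\cE_0[\varphi]+\frac\lambda4D(\varphi_\ell^2,\varphi_r^2).
\]
By symmetry $D(\varphi_\ell^2,f_r^2)=D(f_\ell^2,\varphi_r^2)$. Using \eqref{eq:stab} and $\langle f,\varphi\rangle\ge0$, we find
\[
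\frac{\nu_2-\nu_1}2\|f-\varphi\|_{L^2}^2\le\frac\lambda4D(\varphi_\ell^2-f_\ell^2,\varphi_r^2+f_r^2)+Ce^{-a}.
\]
By \eqref{eq:conv}, $w*(\varphi_r^2+f_r^2)\le C\zeta(|x-\bx|)$. Splitting at $|x+\bx|=a$ shows that $e^{-|x+\bx|}\zeta(|x-\bx|)$ is $O(\zeta(a))$ in $L^1$ and in $L^2$. The right side above is thus at most $C\zeta(a)\|f-\varphi\|_{L^2}+C\zeta(a)^2$, so that $\|f-\varphi\|_{L^2}\le C\zeta(a)$. Finally
\[
W_L(y-\bx)-W(y)=\frac\lambda2\,w*(f^2-\varphi^2)(y)+\frac\lambda2\,(w*f_r^2)(y-\bx).
\]
Integrate the absolute value against $e^{-2|y|}$. By \eqref{eq:conv} the first term gives at most $C\|f^2-\varphi^2\|_{L^1}\le C\zeta(a)$, and the second gives $O(\zeta(a))$ as above. We conclude with \eqref{eq:zetaTheta}.
\end{proof}

From now on the problem is linear: we only use \eqref{eq:P1} and \eqref{eq:P2}. Introduce the frozen one-well operator
\[
H_L=-\Delta+|y|^s+U_L,\qquad U_L(y)=W_L(y-\bx)\,\one_{y_1<3a/2}.
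\]
Let $\nu_j^L$ be its eigenvalues and $\psi_j$ real orthonormal eigenfunctions, with $\psi_1>0$. If $x_1<a/2$ then $\varrho(x)\ge|x+\bx|/3$. So $U_L\le C\zeta(|y|/3)$, which has an admissible majorant independent of $L$.

The $U_L$ are bounded and converge to $W$ in $L^1_{\rm loc}$. Since $h_0$ has compact resolvent, $H_L\to h_0$ in the norm resolvent sense, and $\nu_j^L\to\nu_j$. Fix an eigenvalue $\nu$ of $h_0$ and $J=\{j:\nu_j=\nu\}$. Along a subsequence of any sequence $L\to\infty$, the $(\psi_j)_{j\in J}$ converge in $L^2$ and locally uniformly to an orthonormal basis of $\ker(h_0-\nu)$. It suffices to prove our theorems along such subsequences. As $\sum_Jc_j^2$ does not depend on the basis, we may assume $\psi_j\to\varphi_j$.

\begin{proposition}[\textbf{The frozen modes}]\label{prop:modes}\mbox{}\\
For $j\in J$ we have $\Theta(a)|\nu_j^L-\nu|\to0$. Let $G=G_{\nu'}(|y|)$ with $\nu'=\max_J\nu_j^L$. Then $|\psi_j|\le CG$ on $\R^d$. Uniformly for $a/2\le|y|\le3a$,
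\begin{equation}\label{eq:modes}
G=(1+o(1))\,G_\nu(|y|),\qquad\psi_j(y)=\big(c_{\varphi_j}(y/|y|)+o(1)\big)\,G.
\end{equation}
\end{proposition}

\begin{proof}
The first claim follows from $(\nu_j^L-\nu)\langle\psi_j,\varphi_j\rangle=\langle\psi_j,(U_L-W)\varphi_j\rangle$, Lemma \ref{lem:exp} and \eqref{eq:P2}. Since $|\partial_\nu S_\nu(t)|\le C\Theta(t)$ and $\Theta(3a)\le C\Theta(a)$, we get $G_{\nu_j^L}=(1+o(1))G_\nu$ uniformly on $[0,3a]$. The rest is Proposition \ref{prop:far}, with $G_{\nu_j^L}\le G_{\nu'}$.
\end{proof}

\section{Estimates on spectral gaps}\label{sec:gaps}

We write $\tau=\tau_\nu$, and $\mu_n^\pm$ for the eigenvalues of $\hDW$ on $\{u:u\circ\sigma=\pm u\}$. In the variable $x$, the operator $H_L$ equals $\hDW+Q$, with
\begin{equation}\label{eq:Q}
Q=(V_\ell-V_r)_+-W_L\one_{x_1\ge a/2}.
\end{equation}
Note that $Q=0$ for $x_1<0$. The quasi-modes $\Psi_j^\pm=(\psi_{j,\ell}\pm\psi_{j,r})/\sqrt2$ satisfy
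\begin{equation}\label{eq:quasi}
(\hDW-\nu_j^L)\Psi_j^\pm=-F_j^\pm,\qquad F_j^\pm=\frac{Q\psi_{j,\ell}\pm(Q\psi_{j,\ell})\circ\sigma}{\sqrt2}.
\end{equation}
We use the norms $\|f\|_\pm=\|(\hDW+1)^{\pm1/2}f\|_{L^2}$. Since $\hDW\ge\VDW$,
\begin{equation}\label{eq:dual}
\|f\|_-^2\le\int\frac{|f|^2}{1+\VDW}.
\end{equation}
All the integrals we need are computed in Proposition \ref{prop:A}. They concentrate on a ball $\cM=\{|x|\le\eps_La\}$ around the midpoint, with $\eps_L\to0$. By \eqref{eq:modes} and the continuity of the far field,
\begin{equation}\label{eq:mid}
\psi_{j,\ell}=(c_j+o(1))\,G_\ell,\qquad\psi_{j,r}=(c_j+o(1))\,G_r\qquad\text{uniformly on }\cM.
\end{equation}

\subsection{The second gap}

\begin{lemma}[\textbf{Limits of the eigenvalues}]\label{lem:limits}\mbox{}\\
For every $n$, $\mu_n^\pm\to\nu_n$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:exp}, $\Psi_1^\pm,\dots,\Psi_n^\pm$ are asymptotically orthonormal and $F_j^\pm\to0$ in $L^2$. The min-max principle gives $\limsup\mu_n^\pm\le\nu_n$.

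Conversely, let $u_1,\dots,u_n$ be the first $n$ eigenfunctions of a given parity. The functions $\sqrt2\,u_j(y-\bx)\one_{y_1<a}$ are orthonormal. By Lemma \ref{lem:exp} they converge along subsequences, in $L^2$ and locally uniformly. By \eqref{eq:P2} the limits are orthonormal eigenfunctions of $h_0$, with eigenvalues $\lim\mu_j^\pm$. Hence $\liminf\mu_n^\pm\ge\nu_n$.
\end{proof}

The ground state is even, so for $L$ large $\mu_\pm=\mu_1^\pm$ and $\mu_{\rm ex}=\min\{\mu_2^+,\mu_2^-\}$. This proves Theorem \ref{thm:main}$(ii)$, and shows that $u_-\circ\sigma=-u_-$.

\subsection{The first gap}

Let $\Pi^\pm$ be the projection on the eigenfunctions of parity $\pm$ associated with $(\mu_j^\pm)_{j\in J}$.

\begin{proposition}[\textbf{Reduction to the hopping term}]\label{prop:red}\mbox{}\\
For $j\in J$, the function $\xi_j^\pm=(1-\Pi^\pm)\Psi_j^\pm$ satisfies $\|\xi_j^\pm\|_+\le C\sqrt\tau/N$. Moreover
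\begin{equation}\label{eq:red}
\sum_{j\in J}\mu_j^\pm=\sum_{j\in J}\nu_j^L\mp\frac\tau2\sum_{j\in J}c_j^2+o(\tau).
\end{equation}
\end{proposition}

\begin{proof}
We work in one parity sector and drop the superscripts. By Lemma \ref{lem:limits}, the operator $(\hDW+1)(\hDW-\nu_j^L)^{-1}(1-\Pi)$ is bounded uniformly in $L$. Thus \eqref{eq:quasi}, \eqref{eq:dual} and \eqref{eq:A5} give
\[
\|\xi_j\|_+\le C\|F_j\|_-\le C\sqrt\tau/N.
\]
The Gram matrix $\Gamma$ of $(\Pi\Psi_j)_{j\in J}$ therefore tends to the identity, and these vectors form a basis of the range of $\Pi$. We have $\hDW\Pi\Psi_j=\nu_j^L\Pi\Psi_j-\Pi F_j$. So the matrix of $\hDW$ in this basis is ${\rm diag}(\nu_j^L)-\Gamma^{-1}B$, where
\[
B_{ij}=\langle\Pi\Psi_i,F_j\rangle=\pm\int Q\,\psi_{i,r}\psi_{j,\ell}+\int Q\,\psi_{i,\ell}\psi_{j,\ell}-\langle\xi_i,F_j\rangle.
\]
The last term is $O(\tau/N^2)$, and the middle one is $O(\tau/N)$ by \eqref{eq:A4}. By \eqref{eq:mid} and \eqref{eq:A1}, the first integral equals $c_ic_j\tau/2+o(\tau)$. Taking the trace proves \eqref{eq:red}.
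\end{proof}

The choice $J=\{1\}$ gives $\mu_\pm=\nu_1^L\mp c^2\tau_\mu/2+o(\tau_\mu)$, which proves Theorem \ref{thm:main}$(i)$.

\section{Refined estimates on the eigenvectors}\label{sec:refined}

In this section $J=\{1\}$ and $\tau=\tau_\mu$. We drop the index $1$, so that $G=G_{\nu^L}(|y|)$. Choose the sign of $u_-$ so that $\langle u_-,\Psi^-\rangle\ge0$, and set
\[
v_\ell=\frac{u_++u_-}{\sqrt2},\qquad v_r=\frac{u_+-u_-}{\sqrt2}=v_\ell\circ\sigma.
\]
Then
\begin{equation}\label{eq:alg}
\big||u_+|-|u_-|\big|=\sqrt2\min\{|v_\ell|,|v_r|\},\qquad u_+^2-u_-^2=2v_\ell v_r.
\end{equation}

\subsection{Proof of the \texorpdfstring{$L^2$ and $L^\infty$}{L2 and sup-norm} asymptotics}

\begin{lemma}[\textbf{Accuracy of the quasi-modes}]\label{lem:acc}
\[
\|v_\ell-\psi_\ell\|_+\le C\sqrt\tau/N,\qquad\|v_\ell-\psi_\ell\|_{L^\infty}\le CG_\mu(a)/N.
\]
\end{lemma}

\begin{proof}
We have $\Psi^\pm=\beta_\pm u_\pm+\xi^\pm$ with $\beta_\pm\ge0$. By \eqref{eq:A3} and Proposition \ref{prop:red}, $\beta_\pm=1+O(\tau\Theta(a))$. This error is negligible in both estimates, because $u_\pm$ is bounded in both norms. The first estimate follows, and it remains to bound $\xi=\xi^\pm$ in $L^\infty$.

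Let $M=G_\mu(a)/N$. We have
\[
(\hDW-\mu_\pm)\xi=f:=-F^\pm+(\nu^L-\mu_\pm)\Psi^\pm.
\]
By \eqref{eq:A6} and \eqref{eq:red}, $|f|\le CM(1+\VDW)$. Fix $R$ such that $\VDW-\mu_\pm\ge(1+\VDW)/2$ where $\varrho\ge R$. The function $g={\rm sgn}(\xi)\one_{\varrho\le R+1}$ has the parity of $\xi$. Let $z\perp u_\pm$ be the solution with that parity of
\[
(\hDW-\mu_\pm)z=g-\langle g,u_\pm\rangle u_\pm.
\]
Lemma \ref{lem:limits} gives $\|z\|_{L^2}\le C$, and Lemma \ref{lem:exp} gives $|z|\le Ce^{-\varrho}$. As $\xi\perp u_\pm$,
\[
\int_{\varrho\le R+1}|\xi|=\langle g,\xi\rangle=\langle z,f\rangle\le CM.
\]
The local estimate \cite[Theorem 9.20]{GT} yields $|\xi|\le CM$ on $\{\varrho\le R\}$. On the complement a large multiple of the constant $M$ is a supersolution, so the bound holds everywhere.
\end{proof}

We have $\min\{\psi_\ell,\psi_r\}\le C\min\{G_\ell,G_r\}$, and by \eqref{eq:mid} the ratio of the two minima tends to $c$ on $\cM$. Also $\min\{G_\ell,G_r\}=G_\ell$ for $x_1\ge0$. Proposition \ref{prop:A} therefore gives
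\[
\|\min\{\psi_\ell,\psi_r\}\|_{L^2}^2\sim\frac{c^2\tau}{4a^s},\qquad\|\min\{\psi_\ell,\psi_r\}\|_{L^\infty}\sim c\,G_\mu(a).
\]
The errors in Lemma \ref{lem:acc} are smaller than these norms by factors $1/a$ and $1/N$. With \eqref{eq:alg}, this proves \eqref{eq:L2} and \eqref{eq:Linf}.

\subsection{Proof of the \texorpdfstring{$L^1$}{L1} asymptotics}

Here $v_r$ cannot be replaced by $\psi_r$: the main contribution comes from the small tail of $v_r$ inside the left well. We compute it by duality. Write $\Theta=\Theta(a)$.

\medskip\noindent\textbf{Step 1: duality.} Lemma \ref{lem:acc}, \eqref{eq:A2} and \eqref{eq:A3} give
\begin{multline*}
\|v_\ell v_r\one_{x_1<0}-\psi_\ell v_r\|_{L^1}\le\|v_\ell-\psi_\ell\|_{L^2}\|v_r\|_{L^2(x_1<0)}\\
+\|\psi_\ell\|_{L^2(x_1>0)}\|v_r-\psi_r\|_{L^2}+\int\psi_\ell\psi_r=o(\tau\Theta).
\end{multline*}
The function $v_\ell v_r$ is even and has integral zero, so its integral over $\{x_1<0\}$ vanishes. Its $L^1$ norm on that set is thus twice the integral of its positive part. For measurable $g:\R^d\to[0,1]$ put $\bar g=\int g\psi^2$. By \eqref{eq:alg},
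\begin{equation}\label{eq:sup}
\|u_+^2-u_-^2\|_{L^1}=8\sup_{0\le g\le1}\int(g_\ell-\bar g)\,\psi_\ell v_r+o(\tau\Theta).
\end{equation}

Let $\chi=\chi^g\perp\psi$ solve $(H_L-\nu^L)\chi=(g-\bar g)\psi$. It is bounded in $L^2$ because $\nu_2^L-\nu_1^L\to\nu_2-\nu_1$. Lemmas \ref{lem:exp} and \ref{lem:comp}$(b)$ give, uniformly in $g$,
\begin{equation}\label{eq:chi}
|\chi|\le Ce^{-|y|},\qquad|\chi|\le C\,\Theta(|y|)\,G.
\end{equation}
With $\bar\mu=(\mu_++\mu_-)/2$ we have $\hDW v_r=\bar\mu v_r-\frac\delta2v_\ell$. Therefore
\begin{align*}
\int(g_\ell-\bar g)\,\psi_\ell v_r&=\langle\chi_\ell,(\hDW+Q-\nu^L)v_r\rangle\\
&=\int Q\chi_\ell\psi_r+\langle Q\chi_\ell,v_r-\psi_r\rangle+(\bar\mu-\nu^L)\langle\chi_\ell,v_r\rangle-\frac\delta2\langle\chi_\ell,v_\ell\rangle.
\end{align*}
The second term is $O(\tau\Theta/N^2)$ by \eqref{eq:chi}, \eqref{eq:dual}, \eqref{eq:A5} and Lemma \ref{lem:acc}. In the last two terms the prefactors are $O(\tau)$. The scalar products tend to zero, because $\langle\chi_\ell,\psi_r\rangle\to0$ and $\chi\perp\psi$. Using \eqref{eq:mid}, we get uniformly in $g$
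\begin{equation}\label{eq:avg}
\int(g_\ell-\bar g)\,\psi_\ell v_r=c\int_{\cM}\frac{\chi_\ell}{G_\ell}\,QG_\ell G_r+o(\tau\Theta).
\end{equation}
The weight $QG_\ell G_r$ is non-negative on $\cM$, with total mass $\sim\tau/2$. We are left with evaluating $\chi_\ell/G_\ell$ on $\cM$.

\medskip\noindent\textbf{Step 2: the case $s>2$.} Now $\Theta$ is bounded and constants are admissible. Let $\chi_0^g\perp\varphi$ solve $(h_0-\mu)\chi_0^g=(g-\int g\varphi^2)\varphi$. By Proposition \ref{prop:far} we may define
\begin{equation}\label{eq:K}
\Lambda(g)=\lim_{t\to\infty}\frac{\chi_0^g(t\be)}{\varphi(t\be)},\qquad K=4\sup_{0\le g\le1}\Lambda(g),
\end{equation}
and $K<\infty$ as in \eqref{eq:chi}. Suppose $g_L\to g$ weakly-$*$ in $L^\infty$. By compactness and uniqueness of the limit, $\chi^{g_L}\to\chi_0^g$ locally uniformly. Proposition \ref{prop:far} then gives $\chi_\ell^{g_L}/G_\ell\to c\Lambda(g)$ uniformly on $\cM$. So \eqref{eq:avg} equals $\delta\Lambda(g)/2+o(\tau)$. Apply this to a fixed $g$ for the lower bound, and to a weakly-$*$ convergent sequence of almost maximizers in \eqref{eq:sup} for the upper bound. We obtain $\|u_+^2-u_-^2\|_{L^1}=(K+o(1))\delta$.

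To see that $K>0$, take $f\in C_c^\infty$ with $\langle f,\varphi\rangle<0$. Multiply it by a small positive number so that $g=\frac12+\varphi^{-1}(h_0-\mu)f$ takes values in $[0,1]$. Then $\chi_0^g=f-\langle f,\varphi\rangle\varphi$, and $\Lambda(g)=-\langle f,\varphi\rangle>0$.

\medskip\noindent\textbf{Step 3: the case $s\le2$.} Now $\Theta\to\infty$. Fix $\eps>0$ and a smooth $Y$ with $|Y-c_\varphi|\le\eps$, and let $\cL=H_L-\nu^L$. By Proposition \ref{prop:far} and Lemma \ref{lem:comp}$(a)$, for $R$ large and then $L$ large,
\[
\left|\cL\left(\tfrac12YZ_R\right)-\psi\right|\le3\eps G\qquad\text{on }\{|y|>R\}.
\]
For every $g$ we have $\cL\chi^g\le\psi$. Lemma \ref{lem:comp}$(b)$ gives
\[
\chi^g\le\tfrac12YZ_R+3\eps Z_R+C_RG.
\]
For $g=\one_{|y|>R}$ with $R$ large we have $\bar g\le\eps$, hence $\cL\chi^g\ge(1-\eps)\psi$ on $\{|y|>R\}$. The same lemma gives
\[
\chi^g\ge\tfrac12YZ_R-C\eps Z_R-C_RG.
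\]
For $x\in\cM$ we have $Z_R=(1+o(1))\Theta G$ and $|Y-c|\le\eps+o(1)$. Since $\eps$ is arbitrary, the supremum of \eqref{eq:avg} over $g$ is equivalent to $c^2\tau\Theta/4$. Thus $\|u_+^2-u_-^2\|_{L^1}\sim2\delta\Theta$, which is \eqref{eq:L1}. The proof of Theorem \ref{thm:main} is complete.\qed

\appendix

\section{Tunneling terms}\label{app:A}

Let $G$ be as in Proposition \ref{prop:modes}, $Q$ as in \eqref{eq:Q}, and $\tau=\tau_\nu$.

\begin{proposition}[\textbf{Laplace integrals}]\label{prop:A}\mbox{}\\
As $L\to\infty$,
\begin{align}
\int QG_\ell G_r&\sim\frac\tau2,\label{eq:A1}\\
\int_{x_1>0}G_\ell^2&\sim\frac\tau{8a^s},\label{eq:A2}\\
\int G_\ell G_r&\le C\tau\,\Theta(a)N^{-1/2},\label{eq:A3}\\
\int|Q|G_\ell^2&\le C\tau/N,\label{eq:A4}\\
\int\frac{Q^2G_\ell^2}{1+\VDW}&\le C\tau/N^2,\label{eq:A5}\\
\sup\frac{|Q|G_\ell}{1+\VDW}&\le CG_\nu(a)/N.\label{eq:A6}
\end{align}
Moreover there is $\eps_L\to0$ with the following property. Outside $\cM=\{|x|\le\eps_La\}$, the absolute value of each integrand has integral at most $\tau e^{-\sqrt N}$, even after multiplication by $(1+|x+\bx|)^2$. On $\{x_1\ge0\}\setminus\cM$ we have $(1+|Q|)G_\ell\le G_\nu(a)e^{-\sqrt N}$.
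\end{proposition}

\begin{proof}
Put $x=aX$, and note that $A(at)=NA(t)$. For every $\theta>0$,
\[
C_\theta^{-1}e^{-(1+\theta)A(|y|)}\le G\le C_\theta e^{-(1-\theta)A(|y|)},
\]
and the same holds for $G_\nu$. Consider $A(|X+\be|)+A(|X-\be|)$ on $\R^d$, and $2A(|X+\be|)$ on $\{X_1\ge0\}$. Both functions are strictly convex and coercive, and reach their minimum $2A(1)$ at $X=0$ only. The factor $Q$ is polynomially bounded and supported in $\{X_1\ge0\}$. For fixed $\eps>0$, the region $|X|\ge\eps$ therefore contributes $O(\tau e^{-\kappa N})$ to the integrals and $O(G_\nu(a)e^{-\kappa N})$ to the supremum, with $\kappa=\kappa(\eps)>0$. The last two claims follow if $\eps_L\to0$ slowly enough. We also require $\eps_L\sqrt N\to\infty$.

On $\cM$ we have $G_\ell(aX)=(1+o(1))G_\nu(a)e^{-N\Phi(X)}$ and $G_r(x)=G_\ell(-x)$, where
\[
\Phi(X)=N^{-1}\big(S_{\nu'}(a|X+\be|)-S_{\nu'}(a)\big).
\]
The gradient of $\Phi$ at $0$ is a multiple $1+o(1)$ of $\be$. Its Hessian is ${\rm diag}(s/2,1,\dots,1)+o(1)$ uniformly for $|X|\le\eps_L$. Hence, up to factors $1+o(1)$ that are uniform on $\cM$,
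\[
\Phi(X)+\Phi(-X)\simeq\frac s2X_1^2+|X'|^2,\qquad\VDW\simeq a^s,
\]
and, where $X_1\ge0$,
\[
\Phi(X)\simeq X_1+\frac12|X'|^2,\qquad Q\simeq2sa^sX_1.
\]
Definition \eqref{eq:tau} reads $\tau=4a^{d-1+s/2}(\pi/N)^{(d-1)/2}G_\nu(a)^2$. Thus
\begin{align*}
\int QG_\ell G_r&\sim a^dG_\nu(a)^2\int_{X_1>0}2sa^sX_1\,e^{-N(sX_1^2/2+|X'|^2)}\,dX=\frac\tau2,\\
\int_{x_1>0}G_\ell^2&\sim a^dG_\nu(a)^2\int_{X_1>0}e^{-N(2X_1+|X'|^2)}\,dX=\frac\tau{8a^s}.
\end{align*}
Each extra power of $X_1$ in the second integral gains a factor $1/N$, which gives \eqref{eq:A4} and \eqref{eq:A5}. Likewise \eqref{eq:A6} follows from $X_1e^{-NX_1/2}\le C/N$. Finally
\[
\int G_\ell G_r\le Ca^dG_\nu(a)^2N^{-d/2}\le C\tau a^{1-s/2}N^{-1/2},
\]
and $a^{1-s/2}\le C\Theta(a)$ gives \eqref{eq:A3}.
\end{proof}

\section{Higher spectrum}\label{app:B}

We prove Theorem \ref{thm:higher}. Now $\sigma$ is the reflection in $x_1$. The $\mu_n^+$ and $\mu_n^-$ are the Neumann and Dirichlet eigenvalues of $\hDW$ on $\Omega=\{x_1<0\}$, so $\mu_n^+\le\mu_n^-$. Item $(i)$ follows from Lemma \ref{lem:limits} and \eqref{eq:red}. It implies the upper bound in $(ii)$.

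\medskip\noindent\textbf{Non-vanishing of the far field.} Let $W$ be radial and $0\ne\varphi_*\in\ker(h_0-\nu)$. Separating variables, $\varphi_*$ is a finite sum of non-zero terms $f_l(|y|)Y_l(y/|y|)$, with $Y_l$ spherical harmonics of distinct degrees $l$. Each radial function $f_l$ solves $\cL f_l=0$ for $|y|>1$, with $U=W+l(l+d-2)|y|^{-2}$. Choose $R$ large with $f_l(R)\ne0$. Lemma \ref{lem:comp}$(c)$, applied to $\pm f_l$, shows that $\lim f_l/G_\nu\neq0$.

So $c_{\varphi_*}$ is a non-zero finite sum of spherical harmonics. For $d\ge2$ it is analytic, and vanishes on no open subset of the sphere. For $d=1$ the eigenvalues are simple, so the sum has one term and $c_{\varphi_*}(\pm1)\ne0$. Rotating $\varphi_*$, we see in all cases that $\sum_Jc_j^2>0$.

\medskip\noindent\textbf{The lower bound in $(ii)$.} Let $n\in J$. On $\Omega$ the operators $\hDW$ and $H_L$ have the same potential. The quadratic form of $H_L-\nu_n^L$ is non-positive on the span of $\psi_{1,\ell},\dots,\psi_{n,\ell}$. Outside $\Omega$ its potential is at least $a^s-\nu_n^L>0$. Restriction to $\Omega$ is therefore injective on this span and lowers the form. By min-max, $\mu_n^+\le\nu_n^L$.

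Next take a unit vector $v$ in the span of the first $n$ Dirichlet eigenfunctions, extended by zero, and orthogonal to $\psi_{1,\ell},\dots,\psi_{n-1,\ell}$. Let $v'$ be its projection on the span of $(\psi_{j,\ell})_{j\in J}$. The next eigenvalue of $H_L$ after this cluster exceeds $\nu_n^L$ by at least some $\kappa>0$ independent of $L$. Since $v=0$ outside $\Omega$,
\[
\mu_n^--\mu_n^+\ge\mu_n^--\nu_n^L\ge\kappa\|v-v'\|_{L^2}^2\ge\kappa\int_{x_1>0}|v'|^2.
\]
In particular $\|v'\|_{L^2}\to1$. Along a subsequence $v'(\cdot-\bx)$ converges to a normalized $\varphi_*\in\ker(h_0-\nu)$.

Fix a small $\theta>0$. There is a non-empty open subset $\mathcal O$ of the sphere on which $\omega_1>(1+\theta)^{-1}$ and $|c_{\varphi_*}|$ is bounded below. The set
\[
\{y=t\omega:\ \omega\in\mathcal O,\ (1+\theta)a\le t\le(1+2\theta)a\}
\]
lies in $\{x_1>0\}$, and its measure tends to infinity. By \eqref{eq:modes}, for $L$ large,
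\[
\mu_n^--\mu_n^+\ge G_\nu\big((1+2\theta)a\big)^2.
\]
If $\theta$ is small in terms of $\eps$, the right side exceeds $T^{1+\eps}$ for $L$ large. This holds along a subsequence of any sequence $L\to\infty$, which proves $(ii)$.

\medskip\noindent\textbf{Angular sectors.} For radial $w$, the potential $W$ is radial and $W_L$ depends only on $(x_1,|x'|)$. With $t=|x'|$,
\[
\Delta(PF)=P\Big(\partial_1^2+\partial_t^2+\frac{d+2k-2}t\,\partial_t\Big)F.
\]
Up to a constant, $PF\mapsto F$ is thus unitary from the sector onto the functions on $\R^{d+2k}$ that depend only on $(x_1,|x'|)$. It maps $h_0$ and $\hDW$ to the operators with the same potentials in dimension $d+2k$.

These potentials satisfy \eqref{eq:P1}, and \eqref{eq:P2} with $q+1$ in place of $q$. All the operators used in Proposition \ref{prop:modes} and Section \ref{sec:gaps} commute with rotations of $x'$, so those results hold on the invariant functions. We obtain \eqref{eq:trace} with the parameter \eqref{eq:tau} of dimension $d+2k$, which is $(\pi/N)^k\tau_\nu$.

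It remains to see that the constant is positive. As shown above, some eigenfunction in dimension $d+2k$ has a non-zero far field at $\be$. Averaging it over rotations of $x'$ gives an invariant eigenfunction with the same values on the axis. This proves $(iii)$.\qed

\end{document}
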